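\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Cs}{\mathcal C_{0\bmod6}}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\setlist[enumerate]{label=\rm(\roman*),leftmargin=*,itemsep=3pt,topsep=5pt}
\title{Extremal graphs without cycles of length 0 modulo 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bai, Grzesik, Li and Prorok conjectured that, for even $k\ge6$, a graph of
order $n$ with no cycle of length divisible by $k$ has at most
$(k-1)(n-1)/2$ edges, with equality only if every block is $K_{k-1}$.
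We prove this conjecture for $k=6$. More precisely, we find the maximum size
for every order and list all graphs that attain it. These results follow from
a stronger bound for blocks: a 2-connected graph of order $n\ge6$ with no cycle
of length divisible by $6$ has at most $5(n-2)/2$ edges.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, and undefined terms are used as in
Diestel~\cite{Diestel}. We write $v(G)$ for the order of a graph $G$ and $e(G)$
for its size. The complete graph of order $n$ is $K_n$, and $K_5^-$ is $K_5$
with one edge removed. The cycles of length $\ell$ modulo $k$ form the family
$\mathcal C_{\ell\bmod k}$. A graph containing none of them is
\emph{$\mathcal C_{\ell\bmod k}$-free}. The largest size of such a graph of
order $n$ is $\operatorname{ex}(n,\mathcal C_{\ell\bmod k})$, and the graphs
attaining it are \emph{extremal}.

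Bollob\'as~\cite{Bollobas} confirmed a conjecture of Burr and Erd\H{o}s by
showing that $\operatorname{ex}(n,\mathcal C_{\ell\bmod k})$ is linear in $n$
whenever the residue class contains an even integer. Erd\H{o}s then asked for
the best constants. Sudakov and Verstra\"ete~\cite{SV} related them to
Tur\'an numbers of single cycles, up to an absolute factor. For $\ell=0$ and
odd $k$ the exact answer is known. Chen and Saito~\cite{CS} treated $k=3$, and
Bai, Grzesik, Li and Prorok~\cite{BGLP} treated all larger odd $k$. Even moduli
behave differently. The case $k=2$ is elementary, while the case $k=4$ was
solved only recently.

\begin{theorem}[Gy\H{o}ri, Li, Salia, Tompkins, Varga and Zhu~\cite{GLSTVZ}]
\label{thm:four}
For every $n\ge1$, we have
$\operatorname{ex}(n,\mathcal C_{0\bmod4})=\lfloor19(n-1)/12\rfloor$.
\end{theorem}

Chu, Park and Ryu~\cite{CPR} found the corresponding bound for 2-connected
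graphs, and Hu and Zhang~\cite{HZ} characterized the cases of equality in both
results. For larger even moduli, the following conjecture was proposed.

\begin{conjecture}[Bai, Grzesik, Li and Prorok~\cite{BGLP}]\label{conj}
If $k\ge6$ is even and $n\ge k-1$, then
\[
 \operatorname{ex}(n,\mathcal C_{0\bmod k})\le\frac{k-1}{2}(n-1).
\]
When $k-2$ divides $n-1$, the extremal graphs are the connected graphs in which
every block is $K_{k-1}$.
\end{conjecture}

For $k=6$, the best earlier bound known to us is
$\operatorname{ex}(n,\Cs)\le5(n-5)$ for $n\ge11$~\cite{BGLP}, about twice the
conjectured value. Ueoro~\cite{Ueoro} determined the extremal number when the
three residues $0,3,4$ modulo $6$ are forbidden together. Our first result
proves Conjecture~\ref{conj} for $k=6$ and also gives the exact answer at the
orders where the conjectured bound is not attained. The cases $k\ge8$ are not
addressed in this paper.

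\begin{theorem}\label{thm:main}
Let $n\ge1$, and write $n-1=4m+t$ with $0\le t\le3$. Then
\[
 \operatorname{ex}(n,\Cs)=10m+\binom{t+1}{2}.
\]
A graph of order $n$ is extremal if and only if it is connected and its blocks
are $m$ copies of $K_5$ together with, when $t\ge1$, one copy of $K_{t+1}$.
\end{theorem}

Our second result shows that every block of order at least $6$ falls short of
this value.

\begin{theorem}\label{thm:b}
If $G$ is a 2-connected $\Cs$-free graph of order $n\ge6$, then
$e(G)\le\lfloor5(n-2)/2\rfloor$.
\end{theorem}

Adding one edge inside each part of $K_{2,n-2}$ gives a 2-connected graph with
$2n-2$ edges and no cycle longer than $5$. Thus Theorem~\ref{thm:b} is sharp
for $n\in\{6,7\}$. We do not claim that it is sharp for larger $n$.

We follow the method of Hu and Zhang~\cite{HZ}, which builds
on~\cite{GLSTVZ,CPR}. A \emph{deficit} measures the distance from the expected
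bound and is additive over blocks. Across a 2-vertex cut, the deficits of the
two sides are compared with the residues of their path lengths. The residues
also determine when two roots may be identified, or further pieces attached at
them, without creating a forbidden cycle.

For modulus $4$, the graphs that survive these reductions are analysed through
planarity. This tool is not available here, since $K_5$ is $\Cs$-free.
We pass instead to a large bipartite subgraph. It has no cycle of length
divisible by $3$, so a theorem of Gauthier~\cite{Gauthier} gives two vertices
of degree $2$ that are adjacent or have the same neighbors. This step is
suggested by the maximum cut bound of Edwards~\cite{Edwards}. An ordinary
maximum cut rules out only the first of Gauthier's two outcomes. To rule out
the second, we give extra weight to edges that lie on no short cycle.

Section~\ref{sec:prelim} introduces the deficit and proves a rooted form of
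Gauthier's theorem. Section~\ref{sec:general} deduces Theorem~\ref{thm:main}
from Theorem~\ref{thm:b}, which is proved in Section~\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

We use $N_G(x)$ and $\deg_G(x)$ for the neighborhood and degree of a vertex,
and $\ell(P)$ for the length of a path. A \emph{block} is a bridge or a maximal
2-connected subgraph, and it is \emph{terminal} if it contains at most one cut
vertex. For a subgraph $H$, an \emph{$H$-ear} is a path of length at least $2$
that meets $H$ exactly in its two ends. A \emph{thread} is a path whose
internal vertices have degree $2$ and whose ends do not. Two vertices of
degree $2$ with the same neighborhood are \emph{twins}, and a \emph{twin class}
is a maximal set of two or more pairwise twins. For distinct $a,b\in V(H)$, put
\[
 \R(H;a,b)=\{\ell(P)\bmod6: P\text{ is an }(a,b)\text{-path in }H\}.
\]

Apart from Menger's theorem, we rely on two known results. The first is also
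stated in~\cite[Theorem~3.1]{CCKP}.

\begin{lemma}[Gauthier~\cite{Gauthier}]\label{lem:gauthier}
A 2-connected graph with no cycle of length divisible by $3$ contains twins or
two adjacent vertices of degree $2$.
\end{lemma}

\begin{lemma}[Gao, Li, Ma and Xie~\cite{GLMX}]\label{lem:glmx}
Let $x,y$ be distinct vertices of a graph $H$ such that $H+xy$ is 2-connected.
Suppose that every vertex outside $\{x,y\}$ has degree at least $3$, and that
$\deg_H(u)+\deg_H(v)\ge7$ for every edge $uv$ of $H-\{x,y\}$.
Then $H-xy$ contains two $(x,y)$-paths whose lengths differ by $2$.
\end{lemma}

The \emph{deficit} of a nonempty graph $H$ is
\[
 D(H)=5(v(H)-1)-2e(H).
\]
Theorem~\ref{thm:b} asserts that $D(G)\ge5$. If $H$ has $c$ components, then
\begin{equation}\label{eq:additive}
 D(H)=5(c-1)+\sum_{J\text{ a block of }H}D(J).
\end{equation}
A block of order at most $5$ either appears in Table~\ref{tab:small} or has
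deficit at least $5$.

\begin{table}[ht]
\centering
\caption{The blocks of order at most $5$ and deficit at most $4$.}
\label{tab:small}
\begin{tabular}{@{}lrrr@{}}
\toprule
Block & Order & Size & $D$\\
\midrule
$K_2$&2&1&3\\
$K_3$&3&3&4\\
$K_4$&4&6&3\\
$K_5$ minus two edges&5&8&4\\
$K_5^-$&5&9&2\\
$K_5$&5&10&0\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:five}
Let $a,b$ be distinct vertices of a graph $J$ with $v(J)=5$ and $e(J)\ge8$.
\begin{enumerate}
\item $J$ contains $(a,b)$-paths of lengths $2$ and $3$.
\item If $e(J)\ge9$ or $ab\notin E(J)$, then $J$ contains a copy of $K_{2,3}$
with $a,b$ in its larger part. In particular, $J$ contains an $(a,b)$-path of
length $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $K_5$, each edge lies on at most one of the three $(a,b)$-paths of
length $2$ and on at most two of the six $(a,b)$-paths of length $3$.
This gives (i). In (ii), at most one pair other than $ab$ is nonadjacent.
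Choose two vertices outside $\{a,b\}$ that either form this pair or avoid it.
They are adjacent to the other three vertices.
\end{proof}

\begin{lemma}\label{lem:small}
Let $H$ be a graph with $D(H)\le4$ whose blocks have order at most $5$.
\begin{enumerate}
\item $H$ is connected and all its blocks appear in Table~\ref{tab:small}.
Apart from copies of $K_5$, it has either at most one block or exactly two
blocks, both $K_5^-$.
\item If $a\ne b$ and $4\notin\R(H;a,b)$, then $a,b$ lie in a common block $J$
with $D(J)\ge3$. There is at most one block with deficit at least $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) and the last sentence follow from \eqref{eq:additive}.
For (ii), consider the blocks traversed by the $(a,b)$-paths.
Between any two vertices, $K_5$ has paths of lengths $1,2,3,4$, the graph
$K_5^-$ has paths of lengths $2,3,4$, and every block in the table has a path
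of length $1$ or $2$.

If exactly two blocks are traversed, then one is $K_5$ or both are $K_5^-$,
so there is an $(a,b)$-path of length $4$. If at least three are traversed,
they include two copies of $K_5$, or one $K_5$ and two copies of $K_5^-$.
The $(a,b)$-paths then have at least seven consecutive lengths.
Hence only one block is traversed, and it is neither $K_5$ nor $K_5^-$.
\end{proof}

A bipartite graph is $\Cs$-free exactly when it has no cycle of length
divisible by $3$. For such graphs, the pair in Lemma~\ref{lem:gauthier} can be
kept away from a prescribed vertex. The identification and gluing arguments
below are modelled on~\cite[Lemma~4.4]{HZ}.

\begin{lemma}\label{lem:rooted}
Let $Z$ be a 2-connected bipartite $\Cs$-free graph without twins, and let
$r\in V(Z)$. Then $Z$ has two adjacent vertices of degree $2$, both different
from $r$.
\end{lemma}

\begin{proof}
Suppose not. Then $Z$ is not a cycle. By Lemma~\ref{lem:gauthier}, the vertex
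$r$ is internal to a thread $R$ of length $3$ or $4$. Let $a,b$ be the ends of
$R$, and obtain $N$ from $Z$ by deleting the internal vertices of $R$.
No two vertices of $V(N)\setminus\{a,b\}$ are twins or adjacent vertices of
degree $2$ in $N$. In each case we construct a graph that contradicts
Lemma~\ref{lem:gauthier}.

If $\ell(R)=4$, then $ab\notin E(Z)$ because $Z$ is bipartite. The graph $N+ab$
is 2-connected and has no cycle of length divisible by $3$. Since $a,b$ have
degree at least $3$ in it, it is the required graph.

Now let $\ell(R)=3$. Then $a,b$ lie in different parts of $Z$, and
$\R(N;a,b)\subseteq\{1,5\}$. Suppose first that $ab\notin E(N)$ and
$N-\{a,b\}$ is connected. Obtain $N'$ from $N$ by identifying $a,b$ as a vertex
$c$. No parallel edges arise, $c$ has degree at least $4$, and all other
degrees are unchanged. The graph $N'-c$ is connected. For $z\ne c$, the graph
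$N'-z$ arises from $Z-z$ by contracting $R$, so it is also connected.
Thus $N'$ is 2-connected. Each of its cycles comes from a cycle or an
$(a,b)$-path of $N$, and so has length not divisible by $3$.
Two vertices with neighborhood $\{c,z\}$ in $N'$ would lie in the same part of
$Z$. They would then be adjacent to the same one of $a,b$, and hence be twins
in $Z$. So $N'$ has no twins, and it is the required graph.

Otherwise, choose a component $Q$ of $N-\{a,b\}$ and put
$N_1=N[V(Q)\cup\{a,b\}]-ab$. Some $(a,b)$-path $P$ of $N$ avoids $Q$.
Since $1+5\equiv0\pmod6$, every $(a,b)$-path of $N_1$ has the same residue as
$P$. Glue three copies of $N_1$ along $a$ and $b$. The resulting graph is
2-connected, and every cycle not contained in one copy has length $2$ or $4$
modulo $6$. The vertices $a,b$ have degree at least $3$ and no common neighbor,
so no twins arise between different copies. This is the required graph.
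\end{proof}

\begin{lemma}\label{lem:twins}
Let $Z$ be a 2-connected bipartite graph that is not of the form $K_{2,t}$.
Then $v(Z)\ge6$, and the neighbors of any twins have degree at least $3$.
The graph $Z'$ obtained by deleting all but one vertex of each twin class is
2-connected and has no twins.
\end{lemma}

\begin{proof}
The 2-connected bipartite graphs of order at most $5$ are $K_{2,2}$ and
$K_{2,3}$. Let $P$ be a twin class with neighborhood $\{a,b\}$.
There is a vertex outside $P\cup\{a,b\}$, so some $(a,b)$-path avoids $P$.
Hence $a,b$ have degree at least $3$ and belong to $Z'$.
This path uses at most one vertex of each twin class, so it can be chosen in
$Z'$. Thus $Z'$ contains two internally disjoint $(a,b)$-paths.
It follows that deleting the vertices of $Z-V(Z')$ one at a time never creates
a cut vertex.

Suppose that $v,v'$ are twins in $Z'$. They are not twins in $Z$, so one of
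them is adjacent to a twin class of $Z$. The retained vertex $p$ of this class
has neighborhood $\{v,v'\}$. Let $q$ be the other common neighbor of $v,v'$ in
$Z'$. As $q$ is not a cut vertex, $Z'$ is the cycle $vpv'qv$.
Every deleted vertex is then a twin of $p$ or $q$, so $Z$ has the form
$K_{2,t}$, a contradiction.
\end{proof}

\section{The general case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:b}]
The graphs described in the theorem have no cycle longer than $5$ and have
$10m+\binom{t+1}{2}$ edges. Their deficits are $0,3,4,3$ for $t=0,1,2,3$,
respectively.

Let $H$ be a $\Cs$-free graph of order $n$ with at least this many edges.
Then $D(H)\le4$. By Theorem~\ref{thm:b}, Table~\ref{tab:small} and
\eqref{eq:additive}, every block of $H$ has nonnegative deficit and order at
most $5$. Lemma~\ref{lem:small} therefore applies, and $H$ is connected.
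If $t=0$, then $D(H)\le0$ and every block is $K_5$.
If $t\ge1$, the identity $n-1=\sum_J(v(J)-1)$, summed over the blocks, shows
that some block has order at most $4$. This block is complete, and all other
blocks are copies of $K_5$. The same identity shows that its order is $t+1$.
\end{proof}

\section{The 2-connected case}\label{sec:two}

Throughout this section, $G$ is a counterexample to Theorem~\ref{thm:b} of
minimum order $n$. Thus $G$ is 2-connected and $\Cs$-free, with $n\ge6$ and
$D(G)\le4$. Every 2-connected subgraph of order between $6$ and $n-1$ has
deficit at least $5$. By \eqref{eq:additive}, Lemma~\ref{lem:small} consequently
applies to every subgraph $H$ of $G$ with $v(H)<n$ and $D(H)\le4$.
A vertex is \emph{cubic} if its degree in $G$ is $3$.

\begin{lemma}\label{lem:degrees}
The graph $G$ has no vertex of degree $2$, no two adjacent cubic vertices, and
no vertex of degree $4$ with three cubic neighbors.
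\end{lemma}

\begin{proof}
We exclude the three configurations in turn. Let $X$ be the set of $1$, $2$ or
$4$ vertices in the configuration, and put $H=G-X$. The deletion removes $2$,
$5$ or $10$ edges, respectively. So $D(H)=D(G)-1$ in the first case and
$D(H)=D(G)$ in the other two. Each vertex of $X$ with degree at most $3$ has
exactly two neighbors $a,b$ in $H$, and $4\notin\R(H;a,b)$.
By Lemma~\ref{lem:small}, all these neighbors lie in one block $J$ of $H$ with
$D(J)\ge3$.

In the first two cases, 2-connectivity of $G$ gives $H=J$. In the first,
$D(J)=3$, so $v(J)\le4$ and $n\le5$, a contradiction. In the second, $v(J)\ge4$
and there is a $J$-ear of length $3$ through $X$. Its ends are joined by a path
of length $3$ in $J$, which gives a 6-cycle.

In the third case, $G$ contains $K_{3,3}$ if $J=K_2$. Otherwise, there is a
$J$-ear of length $4$ through $X$, and its ends are joined by a path of
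length $2$ in $J$. Either way $G$ contains a 6-cycle.
\end{proof}

\begin{lemma}\label{lem:fourlengths}
Let $J$ be a subgraph of $G$, let $Q$ be a component of $G-V(J)$, and let
$x\in V(J)$ have a neighbor in $Q$. Let $Y$ be the set of other vertices of $J$
with a neighbor in $Q$, and suppose that no vertex of $Q$ has two neighbors in
$Y$. Then there is no integer $j$ such that, for every $y\in Y$, the graph $J$
contains $(x,y)$-paths of lengths $j,j+1,j+2,j+3$.
\end{lemma}

\begin{proof}
Since $G$ is 2-connected, $Y\ne\varnothing$. Form $H$ from $Q$ and its edges to
$\{x\}\cup Y$ by identifying $Y$ as one vertex $y^*$. Then $H+xy^*$ is
2-connected, and the vertices of $Q$ keep their degrees.
Lemmas~\ref{lem:glmx} and~\ref{lem:degrees} give paths from $x$ to $Y$ through
$Q$ of lengths $i$ and $i+2$, for some $i$. If $j$ existed, $G$ would have
cycles of the six lengths $i+j,\dots,i+j+5$.
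\end{proof}

A \emph{cap} is an induced subgraph of $G$ of order $5$ and size at least $8$
in which exactly two vertices have outside neighbors, and these two vertices
are nonadjacent. They are its \emph{roots}, and the other three vertices are
\emph{internal}.

\begin{lemma}\label{lem:cuts}
The following hold.
\begin{enumerate}
\item $G$ contains no $K_5$, and every copy of $K_5^-$ in $G$ is a cap.
\item If $G=G_1\cup G_2$, where $G_1,G_2$ are induced subgraphs of order at
least $3$ with exactly two common vertices $x,y$, then $G_1$ or $G_2$ is a cap
with roots $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ be an induced subgraph of order $5$ and size at least $9$.
Any two of its vertices are joined by a path of length $4$ in $J$, so no outside
vertex has two neighbors in $J$. By Lemma~\ref{lem:five} and
Lemma~\ref{lem:fourlengths} with $j=1$, no vertex of degree $4$ in $J$ has an
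outside neighbor. At least two vertices of $J$ do have one, so $J$ is a cap
isomorphic to $K_5^-$.

(ii) Both $G_1+xy$ and $G_2+xy$ are 2-connected. Assume $D(G_1)\le D(G_2)$.
If $xy\in E(G)$, then $D(G_1)+D(G_2)=D(G)+3\le7$, so $G_1$ is $K_4$ or $K_5^-$.
The former gives adjacent cubic vertices. The latter contradicts (i), since the
adjacent vertices $x,y$ have outside neighbors.

Hence $xy\notin E(G)$ and $D(G_1)+D(G_2)=D(G)+5\le9$. By (i) and
Lemma~\ref{lem:small}, either $G_1$ is a single block from
Table~\ref{tab:small}, or it has two blocks, both $K_5^-$.
In the first case $G_1$ is not complete, so it is a cap. In the second, its cut
vertex separates $x$ from $y$, and it has $(x,y)$-paths of lengths $4,5,6,7$.
This contradicts Lemma~\ref{lem:fourlengths}.
\end{proof}

The roots of a cap $J$ are joined in $J$ by paths of lengths $2,3,4$.
Every $J$-ear therefore has length at least $5$, and so
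\begin{equation}\label{eq:cap}
 \text{a 2-connected subgraph of order $5$ with two vertices in $J$ lies in $J$.}
\end{equation}
In particular, distinct caps share at most one vertex, which must be a root of
both. Let $G_0$ be obtained from $G$ by deleting the internal vertices of all
caps. Let $\Gamma$ be the simple graph obtained from $G_0$ by joining the two
roots of each cap by a \emph{virtual} edge. The edges of $G_0$ are \emph{real}.
A path in $\Gamma$ \emph{expands} to a path in $G$ when each of its virtual
edges is replaced by a path of length $2$ through the corresponding cap.

\begin{lemma}\label{lem:three}
The graph $\Gamma$ is 3-connected.
\end{lemma}

\begin{proof}
If there is no cap, then $v(\Gamma)=n$. If $J$ is a cap with roots $x,y$, then
$\Gamma-xy$ contains an $(x,y)$-path. This path expands to a $J$-ear, so it has
at least three edges. In both cases $v(\Gamma)\ge4$.
If $\Gamma$ were not 3-connected, it would have a separating pair $\{x,y\}$.
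This pair splits $G$ as in Lemma~\ref{lem:cuts}(ii), with a vertex of
$G_0-\{x,y\}$ on each side. Then neither side is a cap with roots $x,y$,
a contradiction.
\end{proof}

A \emph{gem} consists of a path $p_1p_2p_3p_4$ and a \emph{centre} $h$ adjacent
to all four vertices of the path.

\begin{definition}
A \emph{hinge} is a subgraph $F$ of $G_0$ of one of the following two kinds,
with its vertex set partitioned into $S(F)$ and $T(F)$.
\begin{enumerate}
\item $F$ is a gem, and $S(F)$ consists of its centre.
\item $F$ is a copy of $K_{2,3}$ with smaller part $S(F)$, and no vertex of
$S(F)$ has a neighbor in $G-V(F)$.
\end{enumerate}
An \emph{attachment} of $F$ is a vertex of $F$ with a neighbor in $G-V(F)$.
\end{definition}

For distinct attachments $a,b$ of $F$, put $j_F(a,b)=2$ if $a,b\in T(F)$, and
$j_F(a,b)=1$ otherwise. By inspection, $F$ has $(a,b)$-paths of lengths
$j_F(a,b)$ and $j_F(a,b)+2$. A gem also has one of length $j_F(a,b)+1$.
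Moreover, two consecutive vertices of the cycle $hp_1p_2p_3p_4h$ are joined in
the gem by paths of lengths $1,2,3,4$.

Let $F,F'$ be hinges with at most one common vertex. A \emph{link} between them
is a path in $G$ from $V(F)\setminus V(F')$ to $V(F')\setminus V(F)$ with no
internal vertex in $F\cup F'$. The ends of a link are attachments, and so is a
common vertex of $F$ and $F'$. The parity argument with three links in the next
proof also appears in~\cite{GLSTVZ,HZ}.

\begin{lemma}\label{lem:hinges}
The following hold.
\begin{enumerate}
\item Any two hinges have a common vertex.
\item If two hinges have exactly one common vertex, then both are copies of
$K_{2,3}$ and every link between them has odd length.
\item There are no three hinges that contain a common vertex and are otherwise
pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $F,F'$ are disjoint, then Lemma~\ref{lem:three} and Menger's theorem
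give three disjoint paths between them in $\Gamma$. These expand to three
disjoint links. To the length of each link add the number of its ends in
$S(F)\cup S(F')$. Two of the three sums have the same parity.
The corresponding links, together with paths in $F$ and $F'$, form cycles of
three consecutive even lengths. One of these lengths is divisible by $6$.

(ii) Let $V(F)\cap V(F')=\{c\}$, and suppose that $F$ is a gem.
Since $\Gamma-c$ is 2-connected, there are disjoint links $P_1,P_2$.
Let $a_i\in V(F)$ and $a_i'\in V(F')$ be the ends of $P_i$.
Consider the cycles formed by $P_i$, a $(c,a_i)$-path in $F$ and a
$(c,a_i')$-path in $F'$. They have at least five consecutive lengths, and six
if $a_i$ is next to $c$ on the 5-cycle of $F$. Hence $a_1,a_2$ are the two
vertices not next to $c$ on that cycle, and
\[
 \ell(P_i)+j_F(c,a_i)+j_{F'}(c,a_i')\equiv1\pmod6 .
\]
Put $t=j_F(c,a_1)+j_F(c,a_2)$ and $t'=j_{F'}(c,a_1')+j_{F'}(c,a_2')$. Then
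\[
 \ell(P_1)+\ell(P_2)\equiv2-t-t'\pmod6 .
\]
Up to symmetry, the possibilities in $F$ are
\[
\begin{array}{c|c|c|l}
 c&\{a_1,a_2\}&t&\text{path of length }t-1\text{ in }F-c\\ \hline
 h&\{p_2,p_3\}&2&p_2p_3\\
 p_2&\{h,p_4\}&3&hp_3p_4\\
 p_1&\{p_3,p_4\}&4&p_3p_2hp_4
\end{array}
\]
If $F'$ is also a gem, the same table applies to it. Join the two links by
paths of lengths $t-1$ in $F-c$ and $t'-1$ in $F'-c$. Otherwise $t'=4$, and we
join them by paths of lengths $t$ in $F$ and $2$ in $F'-c$.
The resulting cycle has length divisible by $6$, a contradiction.

Thus neither hinge is a gem. A link $P$ now lies on cycles of lengths
$\ell(P)+4$, $\ell(P)+6$ and $\ell(P)+8$, so $\ell(P)$ is odd.

(iii) Suppose that $F_1,F_2,F_3$ are such hinges, with common vertex $c$.
In the connected graph $G-c$, take a shortest path $P$ from $F_1$ to
$F_2\cup F_3$. We may assume that it ends in $F_2$. Also take a shortest path
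$P'$ in $G-c$ from $F_3$ to $F_1\cup F_2\cup P$.
If $P'$ ends at an internal vertex of $P$, then $P\cup P'$ contains three links
whose lengths have an even sum, contrary to (ii). Otherwise, by symmetry, $P'$
ends in $F_2$. The ends of the odd links $P,P'$ in $F_2$ are joined by a path
of length $0$ or $2$ in $F_2-c$. This gives an even link between $F_1$ and
$F_3$, again contrary to (ii).
\end{proof}

We now choose the bipartite subgraph. If some two hinges have exactly one
common vertex, let $\F$ consist of two such hinges. Otherwise let $\F$ consist
of one hinge, or be empty if there is none. Put $U=\bigcup_{F\in\F}V(F)$.

Give every virtual edge weight $199$, and give a real edge $f$ the weight
\[
 w(f)=100+40\cdot\mathbf1_{\{f\text{ lies on no 4-cycle of }G\}}
         +\mathbf1_{\{f\text{ lies on no triangle of }G\}}.
\]
Thus real edges have weights between $100$ and $141$, and those on a 4-cycle
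have weight at most $101$.

Consider the colorings of $V(\Gamma)$ with colors $0,1$ in which $T(F)$ has
color $0$ and $S(F)$ has color $1$ for every $F\in\F$. Such colorings exist,
because when $|\F|=2$ the common vertex lies in $T(F)$ for both hinges.
A real edge is \emph{active} if its ends have different colors, and a virtual
edge is \emph{active} if its ends have the same color.
Fix such a coloring for which the total weight of the active edges is maximum.
Changing the colors on a set $X\subseteq V(\Gamma)\setminus U$ shows that
\begin{equation}\label{eq:flip}
 w(\text{inactive edges leaving }X)\le w(\text{active edges leaving }X).
\end{equation}
In particular,
\begin{equation}\label{eq:two}
 \text{every vertex of }\Gamma-U\text{ is incident with at least two active edges.}
\end{equation}
Indeed, $\Gamma$ has minimum degree at least $3$, one edge weighs at most
$199$, and two edges weigh at least $200$.

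\begin{definition}
The \emph{special subgraphs} are the following complete bipartite graphs.
\begin{enumerate}
\item For each cap $J$ whose virtual edge is active, $K(J)$ is a copy of
$K_{2,3}$ in $J$ with the roots in its larger part, as in
Lemma~\ref{lem:five}(ii).
\item If $F\in\F$ is a copy of $K_{2,3}$, then $K(F)=F$.
\item If $F\in\F$ is a gem with centre $h$, then $K(F)$ is the copy of
$K_{2,4}$ with parts $\{h,h'\}$ and $T(F)$, where $h'$ is a new vertex.
\end{enumerate}
The graph $B$ consists of the vertices of $G_0$, the active real edges and all
special subgraphs. A vertex of $B$ is \emph{free} if it lies in no special
subgraph. It is \emph{thin} if it is free and has degree $2$ in $B$.
\end{definition}

Except for the centre $h$ in (iii), a vertex in the smaller part of a special
subgraph has no other edges in $B$. The edges of $B$ at a free vertex are
exactly its active edges in $\Gamma$.

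\begin{lemma}\label{lem:B}
The graph $B$ is connected, bipartite and $\Cs$-free, and has minimum degree at
least $2$.
\end{lemma}

\begin{proof}
The coloring extends to a proper 2-coloring of $B$, and \eqref{eq:two} gives
the degree bound. The set $U$ lies in one component of the spanning subgraph
of $\Gamma$ formed by the active edges. If this subgraph were disconnected, a
component avoiding $U$ would violate \eqref{eq:flip}. Hence $B$ is connected.

Every cycle of $B$ avoiding $h'$ is a cycle of $G$. Suppose that $F\in\F$ is a
gem and $C$ is a cycle through $h'$. Cut $C$ into segments at the vertices of
$F$. The segment through $h'$ has length $2$. Any other segment with both ends
in $T(F)$ is an $F$-ear of even length in $G$. Its ends are joined in $F$ by
paths of lengths $2$ and $4$, so its length is $0$ modulo $6$.
Similarly, a segment with end $h$ is odd and has length $1$ modulo $6$.
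The number of segments with end $h$ is $0$ or $2$. Thus $C$ has length $2$ or
$4$ modulo $6$.
\end{proof}

By \eqref{eq:flip}, the inactive edges at a thin vertex have total weight at
most $282$. So a cubic thin vertex has one inactive edge, which is real.
Any other thin vertex has either two real inactive edges or one virtual
inactive edge, and their total weight is at least $199$.

A \emph{bundle} at a free vertex $u$ is a set of at least two thin vertices
with the same neighborhood $\{u,s\}$ in $B$. A vertex of a bundle is
\emph{exceptional} if it is cubic and its inactive edge lies on a 4-cycle
of $G$.

\begin{lemma}\label{lem:bundle}
Let $P$ be a bundle at $u$ with neighborhood $\{u,s\}$ in $B$.
\begin{enumerate}
\item If $x,x'\in P$ are distinct and $xz$ is a real inactive edge with
$z\ne x'$, then no hinge has vertex set $\{u,s,x,x',z\}$.
\item No two vertices of $P$ are adjacent in $\Gamma$.
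\item If $x\in P$ is exceptional, then $P=\{x,x'\}$, where $\deg_G(x')=4$ and
$N_G(x)\subseteq N_G(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $F'$ is such a hinge. Then $\F\ne\varnothing$. The vertices
$u,x,x'$ lie outside $U$, and $s,z$ have different colors.
If $s,z\in U$, both are attachments of members of $\F$. One of them has
color $1$, so $\F$ consists of a single gem. A path of length $2$ between $s$
and $z$ in this gem forms a 6-cycle with $sx'uxz$.

Hence $F'$ has at most one vertex in $U$. By Lemma~\ref{lem:hinges}(i), it has
exactly one common vertex with each member of $\F$. The choice of $\F$ then
gives $|\F|=2$, and this contradicts Lemma~\ref{lem:hinges}(iii).

(ii) An edge $xx'$ inside $P$ is real and inactive, because its ends are free
and have the same color. By Lemma~\ref{lem:degrees}, we may assume that $x$ is
not cubic. Then $x$ has a second real inactive edge $xz$, and
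$N_G(x)=\{u,s,x',z\}$. If $z$ is adjacent to $u$ or $s$, these five vertices
span a gem with centre $x$. If $z$ is adjacent to $x'$, then
$N_G(x')=\{u,s,x,z\}$, and they span a hinge with smaller part $\{x,x'\}$.
Both contradict (i). So $xz$ lies on no triangle, and the inactive edges at $x$
weigh at least $201$ in total. Each of $xu,xs$ lies on a triangle and a
4-cycle, and therefore has weight $100$. This contradicts \eqref{eq:flip} for
$X=\{x\}$.

(iii) Let $xz$ be the inactive edge at $x$. By (ii), $z\notin P$.
A 4-cycle through $xz$ has the form $xzyax$, where $\{a,a'\}=\{u,s\}$.
Let $x'$ be any other vertex of $P$. If $y\notin\{a',x'\}$, then $xzyax'a'x$ is
a 6-cycle. If $y=a'$, then the path $zxax'$ and the centre $a'$ form a gem,
contrary to (i). Thus $y=x'$. Since $x'$ was arbitrary, $P=\{x,x'\}$, and $x'$
is adjacent to $z$. If $x'$ were cubic, there would be a hinge with parts
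$\{x,x'\}$ and $\{u,s,z\}$. Hence $\deg_G(x')=4$.
\end{proof}

\begin{lemma}\label{lem:local}
The following hold.
\begin{enumerate}
\item No two thin vertices are adjacent in $B$.
\item There is no free vertex $u$ such that $N_B(u)$ is a disjoint union
$P\cup Q$, where $P$ is a bundle at $u$, and either $|Q|\le1$ or $Q$ is a
bundle at $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Of two such vertices, at least one is not cubic. The inactive edges leaving
the pair then weigh at least $100+199$, while the two active edges leaving it
weigh at most $282$. This contradicts \eqref{eq:flip}.

(ii) For a vertex $x$ in a bundle with neighborhood $\{u,s\}$, put
\[
 g(x)=w(\text{inactive edges at }x)-w(xs),
\]
and write $g(A)=\sum_{x\in A}g(x)$. The edges $xu,xs$ lie on a 4-cycle, so they
have weight at most $101$. Consequently,
\[
 g(x)\ge
 \begin{cases}
  98,&x\text{ is not cubic};\\
  39,&x\text{ is cubic and not exceptional};\\
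  -1,&x\text{ is exceptional}.
 \end{cases}
\]
By Lemma~\ref{lem:bundle}(iii), every bundle $P$ satisfies $g(P)\ge78$, and
$g(P)\ge97$ if some vertex of $P$ is not cubic. Now suppose that $u,P,Q$ are as
in (ii).

\medskip\noindent
\emph{Case 1. $|Q|\le1$.}
No inactive edge has both ends in $X=P\cup\{u\}$, so \eqref{eq:flip} gives
\[
 w(\text{inactive edges at }u)+g(P)\le141 .
\]
Hence $u$ has no inactive edge, and $\deg_G(u)\le|P|+1$. Also $g(P)\le141$,
which leaves two possibilities. Either $|P|=2$ and $P$ contains a cubic vertex,
or $P$ consists of three cubic vertices. Both contradict
Lemma~\ref{lem:degrees}.

\medskip\noindent
\emph{Case 2. $Q$ is a bundle.}
Let $\{u,s\}$ and $\{u,s'\}$ be the neighborhoods of $P$ and $Q$ in $B$.
We may assume $s\ne s'$, since otherwise Case~1 applies to $P\cup Q$.
If $\Gamma$ has no edge between $P$ and $Q$, then \eqref{eq:flip} for
$P\cup Q\cup\{u\}$ gives $g(P)+g(Q)\le0$, which is false.

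The edges between $P$ and $Q$ are real and inactive. Two disjoint ones, $pq$
and $p'q'$, would give the 6-cycle $spqs'q'p's$. So these edges form a star.
We may name the bundles so that the star has centre $q\in Q$ and a leaf
$p\in P$ that is not cubic. For a single edge, this follows from
Lemma~\ref{lem:degrees}. If there are two leaves, they lie on a 4-cycle with
$q$ and $s$. A cubic leaf is then exceptional, and the other leaf has
degree $4$.

Apply \eqref{eq:flip} to $P\cup(Q\setminus\{q\})\cup\{u\}$ to obtain
\begin{equation}\label{eq:star}
 g(P)+g(Q\setminus\{q\})\le w(uq)\le101 .
\end{equation}
Since $g(P)\ge97$, the set $Q\setminus\{q\}$ contains an exceptional vertex
$q'$. Thus $Q=\{q,q'\}$ and $g(P)\le102$. It follows that $P=\{p,p'\}$ with
$p'$ exceptional. As $q'$ has no neighbor in $P$, Lemma~\ref{lem:bundle}(iii)
gives $N_G(q)=N_G(q')\cup\{p\}$. In particular, $p'$ has no neighbor in $Q$,
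and so $N_G(p)=N_G(p')\cup\{q\}$.

Suppose that $pqyzp$ is a 4-cycle. Then $y\in N_G(q')$ and $z\in N_G(p')$.
Choose $z'\in N_G(p')\setminus\{y,z\}$. Then $pqyzp'z'p$ is a 6-cycle.
Therefore $pq$ lies on no 4-cycle, and $g(p)\ge140+100-101=139$.
The left side of \eqref{eq:star} is then at least $137$, a contradiction.
\end{proof}

It remains to find a block of $B$ in which Lemma~\ref{lem:rooted} produces one
of the configurations just excluded. By Lemma~\ref{lem:B}, every terminal block
of $B$ is 2-connected.

\begin{lemma}\label{lem:block}
There are a terminal block $Z$ of $B$ and a vertex $r\in V(Z)$ such that
\begin{enumerate}
\item every edge of $B$ at a vertex of $Z-r$ belongs to $Z$, and $r=h'$ if
$Z$ contains $h'$;
\item $Z$ is not a special subgraph;
\item either $Z$ has the form $K_{2,t}$, or $r$ has no twin in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case 1. Some terminal block contains no $K(F)$ with $F\in\F$.}
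Let $Z$ be such a block of minimum order. Let $r$ be its cut vertex, or a
vertex of maximum degree if $Z=B$. Then $h'\notin V(Z)$, condition (i) holds,
and $Z-r$ avoids $U$. If $Z=K(J)$ for a cap $J$, then a root of $J$ other than
$r$ violates \eqref{eq:two}. This gives (ii).

Suppose that (iii) fails. By Lemma~\ref{lem:twins}, $v(Z)\ge6$ and $r$ does not
have maximum degree in $Z$. So $r$ is a cut vertex of $B$, and in particular
$r\in V(\Gamma)$. Put
\[
 X=V(Z-r)\cap V(\Gamma),\qquad Y=V(\Gamma)\setminus(X\cup\{r\}).
\]
Since $\deg_Z(r)=2$, the active edges leaving $X$ are two real edges or one
virtual edge at $r$. They weigh at most $282$. All edges of $\Gamma$ between
$X$ and $Y$ are inactive. By \eqref{eq:flip}, they consist of at most two real
edges or of one virtual edge.

Let $G_1$ be the union of $G_0[X\cup\{r\}]$ and all caps with both roots in
$X\cup\{r\}$. Define $G_2$ in the same way from $Y\cup\{r\}$. These graphs share
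only $r$, and both have order less than $n$. Adding two edges lowers the
deficit by $4$. Adding a cap on two existing roots adds three vertices and at
most nine edges, so it lowers the deficit by at most $3$. Hence
\[
 D(G)\ge D(G_1)+D(G_2)-4 .
\]
The graph $G_1$ is obtained from $Z$ by adding edges and caps. It is therefore
2-connected of order at least $6$, and $D(G_1)\ge5$. Thus $D(G_2)\le3$.
By Lemmas~\ref{lem:small} and~\ref{lem:cuts}(i), either $v(G_2)\le4$ or $G_2$
is a cap. In particular, $v(G_2)\le5$ and $G_2$ contains no hinge.
But $G_2$ contains every member of $\F$. If $\F=\varnothing$, it contains
another terminal block of $B$, whose order is at least $v(Z)\ge6$.
This contradiction proves (iii).

\medskip\noindent
\emph{Case 2. Every terminal block contains some $K(F)$ with $F\in\F$.}
If $\F=\{F\}$, then $B$ is 2-connected. Put $Z=B$. Take $r=h'$ if $F$ is a gem,
and $r\in S(F)$ otherwise. Conditions (i) and (iii) hold. If $B=K(F)$, then
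$V(G_0)=V(F)$. By \eqref{eq:cap} there is then no cap, so $n=5$.
Hence (ii) holds as well.

Now let $\F=\{F_1,F_2\}$, with common vertex $c$. The ends of a link between
$F_1$ and $F_2$ have color $0$, so by Lemma~\ref{lem:hinges}(ii) no link lies in
$B$. Thus $c$ separates $F_1-c$ from $F_2-c$ in $B$. It follows that $B$ has
exactly two blocks, one containing each hinge.

Suppose that $B=F_1\cup F_2$. Then $V(\Gamma)=U$, and $\Gamma-c$ has two
disjoint edges between $T(F_1)$ and $T(F_2)$. They are real, since a virtual
one would be active. Together with paths of length $2$ in $F_1-c$ and $F_2-c$,
they form a 6-cycle. We may therefore assume that the block $Z$ containing
$F_1$ is larger than $F_1$. With $r=c$, conditions (i) and (ii) hold.
A twin of $c$ in $Z$ would have neighborhood $S(F_1)$ and so lie in $T(F_1)$.
The third vertex of $T(F_1)$ would then be a cut vertex of $Z$.
This proves (iii).
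\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
Take $Z$ and $r$ from Lemma~\ref{lem:block}. By condition (i), any special
subgraph containing a vertex of $Z-r$ lies in $Z$.

Suppose first that $Z\cong K_{2,t}$. A special subgraph contained in $Z$ would
equal $Z$, because a vertex in its smaller part has no further neighbor in $B$.
By condition (ii), all vertices of $Z-r$ are therefore free.
Choose $u\ne r$ in a part of size $2$, using the part containing $r$ if $t=2$.
Then $N_B(u)\setminus\{r\}$ is a bundle at $u$, contrary to
Lemma~\ref{lem:local}(ii).

So $Z$ is not of this form, and $r$ has no twin in $Z$. Let $Z'$ be as in
Lemma~\ref{lem:twins}. By Lemmas~\ref{lem:B} and~\ref{lem:rooted}, it contains
adjacent vertices $u,v\ne r$ of degree $2$ in $Z'$.

We claim that $u$ and $v$ are free. Let $K\subseteq Z$ be a special subgraph
with smaller part $S$ and larger part $T$. Call a vertex of $K$ \emph{outer} if
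it has a neighbor in $Z-V(K)$. Since $Z\ne K$ and $Z$ is 2-connected and
bipartite, at least two vertices are outer. Some vertex of $S$ is not outer, so
no vertex of $K$ has a twin outside $K$. Hence every outer vertex belongs to
$Z'$ and still has a neighbor outside $K$ in $Z'$. In particular, the outer
vertices of $T$ have degree at least $3$ in $Z'$.

If two vertices of $T$ are outer, then $Z'$ contains at least three vertices of
$T$, and both vertices of $S$ have degree at least $3$ in $Z'$.
Otherwise $S=\{h,h'\}$ and $h$ is outer. In this case $r=h'$, and $h$ has
degree at least $3$ in $Z'$, since $Z'$ contains two vertices of $T$.
In both cases $u,v\notin S$. Neither is an outer vertex of $T$, and the
remaining vertices of $T$ have neighbors only in $S$. As $u,v$ are adjacent,
neither lies in $K$. This proves the claim.

By Lemma~\ref{lem:local}(i), the vertices $u,v$ do not both have degree $2$ in
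$Z$. We may thus assume that a neighbor of $u$ was deleted in forming $Z'$.
Then $N_B(u)=N_Z(u)$ is a disjoint union $P\cup Q$, where $P$ is a twin class of
$Z$ and $Q$ is a twin class or a single vertex. The twins in these classes
differ from $r$, so they have degree $2$ in $B$. They are free, because a vertex
of degree $2$ in a special subgraph has both neighbors in that subgraph.
Each of these twin classes is therefore a bundle at $u$.
This contradicts Lemma~\ref{lem:local}(ii), so the counterexample $G$ does not
exist.
\end{proof}

\section*{Declaration on the Use of AI}

The results and the text of this paper were produced by an AI system.
No proof depends on a computer calculation.

\end{document}
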